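\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}^2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Hp}{\overline{H}_+}
\newcommand{\Hm}{\overline{H}_-}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The simple lifting degree of a random curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

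\begin{abstract}
We find the asymptotic degree of the smallest cover of a surface in which a random closed curve becomes simple. Let $S$ be an orientable surface of finite type and negative Euler characteristic, closed or not. We prove that
\begin{enumerate}
\item for a random walk whose step distribution has finite support generating $\pi_1(S)$ as a semigroup, the simple lifting degree after $n$ steps is almost surely asymptotic to $\frac{h}{|\chi(S)|}\cdot\frac{n}{\log n}$, where $h$ is the entropy of the walk;
\item for every finite generating set, the same formula holds for a generic element, and for a generic conjugacy class, of length at most $n$, with $h$ replaced by the exponential growth rate.
\end{enumerate}
The previous bounds, due to Aougab and Gaster, were of order $n$ from above and, in special cases, of order $n/\log n$ from below.
\end{abstract}

\maketitle

\section{Introduction}

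Let $S$ be a connected orientable surface of finite type with $\chi(S)<0$, and let $\Gamma=\pi_1(S)$. By a theorem of Scott \cite{Scott}, each closed curve $\gamma$ on $S$ becomes simple in some finite cover. The \emph{simple lifting degree} $\deg(\gamma)$ is the least degree of a cover in which $\gamma$ has a simple elevation, meaning that some power of $\gamma$ lifts to a closed curve homotopic to a simple one. Requiring that $\gamma$ itself lift gives a second invariant $\deg^*(\gamma)\ge\deg(\gamma)$. This paper determines the asymptotics of both in the combinatorial models of random curves studied by Aougab--Gaster \cite{AG}.

In the first model, $\mu$ is a finitely supported probability measure on $\Gamma$, and $\gamma_n$ is the conjugacy class of a product $w_n=g_1\cdots g_n$ of independent steps with law $\mu$. We write $\bP_w$ for the law of the walk, and $h(\mu)=\lim H(\mu^{*n})/n$ for its entropy, where $H$ is Shannon entropy and logarithms are natural. We call $\mu$ \emph{non-elementary} if its support contains two non-commuting elements, and \emph{admissible} if its support generates $\Gamma$ as a semigroup.

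In the second model, $\cA$ is a finite generating set, $B_n$ is the ball of radius $n$ in its word metric, and $\bP_g^{(n)}$ is the uniform distribution on $B_n$. We write $C_n$ for the set of conjugacy classes meeting $B_n$, and $v=\lim \frac1n\log\#B_n$.

\begin{theorem}\label{thm:walk}
If $\mu$ is admissible, then $\bP_w$-almost surely
\[
\lim_{n\to\infty}\frac{\deg(\gamma_n)}{n/\log n}=\lim_{n\to\infty}\frac{\deg^*(\gamma_n)}{n/\log n}=\frac{h(\mu)}{|\chi(S)|}.
\]
If $\mu$ is only non-elementary, there is a constant $K$ such that almost surely
\[
0<\frac{h(\mu)}{|\chi(S)|}\le\liminf_{n\to\infty}\frac{\deg(\gamma_n)}{n/\log n}\le\limsup_{n\to\infty}\frac{\deg^*(\gamma_n)}{n/\log n}\le K .
\]
\end{theorem}

\begin{theorem}\label{thm:ball}
For every finite generating set $\cA$ and every $\epsilon>0$,
\[
\bP_g^{(n)}\left[\Big(\frac{v}{|\chi(S)|}-\epsilon\Big)\frac{n}{\log n}\le\deg(\gamma)\le\deg^*(\gamma)\le\Big(\frac{v}{|\chi(S)|}+\epsilon\Big)\frac{n}{\log n}\right]\xrightarrow[n\to\infty]{}1 .
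\]
The same holds for the uniform distribution on $C_n$. In both cases the exceptional proportion decays faster than every power of $n$.
\end{theorem}

For example, if $\Gamma$ is free of rank $r$, the constant is $\log(2r-1)/r$ for the simple random walk on a free basis, and $\log(2r-1)/(r-1)$ for the corresponding balls.

\subsection{Earlier bounds on lifting degree}

Patel \cite{Patel} bounded the degree by a linear function of length, and Gaster \cite{Gaster} showed that this is the correct order in the worst case. For random curves, Gupta--Kapovich \cite{GK} proved a lower bound of order $(\log n)^{1/3}$.

The closest work is \cite[Theorems 1.3 and 1.4]{AG}. It gives a lower bound of order $n/\log n$ in three situations: the simple random walk on a free basis when $S$ is punctured, generic elements when $S$ is punctured, and generic conjugacy classes when $S$ is closed. The upper bound there is the linear one, and we know of no earlier sublinear upper bound in any of these models. Theorems \ref{thm:walk} and \ref{thm:ball} close the gap and identify the constant. They also cover random walks and balls on closed surfaces, without the conjectures on conjugacy classes proposed for that purpose in \cite{AG}.

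As a consequence, the bound $\deg=O(\sqrt{i(\gamma,\gamma)})$ of \cite[Corollary 1.5]{AG} can be replaced by the exact order.

\begin{corollary}
Let $\gamma$ be $\gamma_n$ for an admissible $\mu$, or a uniformly chosen element of $B_n$. There is $K\ge1$ such that, with probability tending to $1$,
\[
\frac1K\cdot\frac{\sqrt{i(\gamma,\gamma)}}{\log i(\gamma,\gamma)}\le\deg(\gamma)\le K\cdot\frac{\sqrt{i(\gamma,\gamma)}}{\log i(\gamma,\gamma)} .
\]
\end{corollary}

\begin{proof}
By \cite[Theorem 1.2]{AG}, the self-intersection number $i(\gamma,\gamma)$ lies between two positive constant multiples of $n^2$ with probability tending to $1$. Now apply Theorems \ref{thm:walk} and \ref{thm:ball}.
\end{proof}

\subsection{Questions}

We do not determine the constant for measures that are not admissible. Our counting argument also uses the integrality of word length, so it does not apply as it stands to hyperbolic length.

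\begin{question}
Does the limit in Theorem \ref{thm:walk} exist for every non-elementary $\mu$?
\end{question}

\begin{question}
On a closed hyperbolic surface, does a typical closed geodesic of length at most $L$ have lifting degree $(1+o(1))L/(|\chi(S)|\log L)$?
\end{question}

\subsection{Outline of strategy and tools}

The surface $S$ has about $(d!)^{|\chi(S)|}$ covers of degree $d$. When $d$ is of order $n/\log n$, each carries only $e^{o(n)}$ simple arcs of length $O(n)$. A random curve has about $e^{hn}$ likely values, so $|\chi(S)|\,d\log d$ must be at least about $hn$. This argument, given in Section \ref{sec:lower}, sharpens the count in \cite{AG} by using an encoding of simple arcs in the style of Birman--Series \cite{BS}.

For the upper bound, cut the curve into $N\approx hn/\log n$ subwords of length slightly less than $(\log n)/h$. Most of these subwords recur many times, so their occurrences can run in parallel through a few strips. Matching repeated subwords at this scale is the idea behind the estimates for stable commutator length of Calegari--Maher \cite{CM} and Calegari--Walker \cite{CW}. Here we must also reconnect the strands without crossings or branch points, and without wasting area.

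In Section \ref{sec:covers} we do so inside a cover of a \emph{junction}: a surface of large area and short boundary that is filled by disjoint arcs. The result is an infinite cover of $S$ with $|\chi|\le(1+o(1))N$, whose convex core has relatively short boundary. A theorem of Lazarovich--Levit--Minsky \cite{LLM} then closes it up at little cost.

Section \ref{sec:products} applies this construction to independent products of elements that move a half-plane into itself. It resamples a sparse set of steps, an idea taken from the pivoting method (see Gou\"ezel \cite{Gouezel}). Sections \ref{sec:walks} and \ref{sec:balls} reduce our two models to such products. The first reduction is a renewal decomposition, like that of Ha\"{\i}ssinsky--Mathieu--M\"uller \cite{HMM}. The second compares counting with a random walk on a semigroup, as Gekhtman--Taylor--Tiozzo \cite{GTT} do, but it requires a larger semigroup than their method is known to supply.

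\section{Preliminaries}

\subsection{Curves and surfaces}

Both degrees are topological invariants, so we may choose the metric. Write $S=\bH/\Gamma$, with a funnel at each puncture or boundary component. The convex core $S_0$ is compact, every nontrivial $g\in\Gamma$ is hyperbolic, and the translation lengths $\ell(g)$ are bounded away from $0$. For a basepoint $o\in\bH$ put $\|g\|=d(o,go)$. The orbit map is a quasi-isometric embedding for any word length $|g|$, and $O(e^r)$ elements have $\|g\|\le r$. In particular $\sum_g e^{-2\|g\|}<\infty$.

\begin{theorem}[{\cite[Theorem 1.2]{LLM}}]\label{thm:LLM}
For each closed hyperbolic surface $Z$ there is $b>0$ with the following property. Let $R$ be a compact surface with locally convex boundary, isometrically embedded in a cover of $Z$. Then $R$ embeds isometrically in a cover $Z'$ of $Z$, compatibly with the projections to $Z$, so that $\operatorname{Area}(Z'\setminus R)\le b\cdot\operatorname{length}(\partial R)$.
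\end{theorem}

Let $X\to S$ be a connected cover with finitely generated fundamental group. A funnel of $X$ is \emph{peripheral} if it covers a funnel of $S$. The \emph{perimeter} $\per(X)$ is the sum of the lengths of the closed geodesics bounding the other funnels.

\begin{lemma}\label{lem:complete}
There is $c_S>0$ such that, whenever a nontrivial class $\gamma$ lifts to a simple closed curve on such a cover $X$,
\[
\deg^*(\gamma)\le |\chi(X)|/|\chi(S)|+c_S\per(X).
\]
\end{lemma}

\begin{proof}
Suppose $\chi(X)<0$, and let $R$ be the convex core of $X$. It has area $2\pi|\chi(X)|$ and contains the geodesic representative of the lift, which is simple. If $S$ is closed, apply Theorem \ref{thm:LLM}.

If $S$ is not closed, let $Z$ be the double of $S_0$, and double $R$ along the geodesics bounding peripheral funnels. This double has geodesic boundary of length $2\per(X)$ and maps locally isometrically to $Z$, so it embeds in a cover of $Z$. Theorem \ref{thm:LLM} places it in a cover of $Z$ of degree at most $|\chi(X)|/|\chi(S)|+c_S\per(X)$. Take the component of the preimage of $S_0$ that contains $R$.

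If $X$ is an annulus, then $\per(X)\ge\ell(\gamma)$. In this case apply Theorem \ref{thm:LLM} to a thin collar of $\gamma$ in the corresponding annular cover of $S$, or of the double of $S_0$.
\end{proof}

\subsection{Lines and positive elements}

Let $T\subset\bH$ be a lift of a simple geodesic of $S$. We take this geodesic to be closed if $S$ is closed. Otherwise we take it to be a simple arc orthogonal to $\partial S_0$ at both ends, extended into the funnels. The translates of $T$ will be called \emph{lines}. Distinct lines are at distance at least some $r_0>0$, and they are the edges of a dual tree $\cT$ on which $\Gamma$ acts. Let $H_\pm$ be the open half-planes bounded by $T$. The stabilizer of $T$ preserves each of them. From now on $o\in T$.

An element $x$ is \emph{positive} if $x\Hp\subset H_+$, or equivalently if $x^{-1}\Hm\subset H_-$. The positive elements form a semigroup $\cP$. Since two lines are equal or disjoint,
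\begin{equation}\label{eq:positive}
xy\in\cP\quad\Longleftrightarrow\quad x^{-1}T\not\subset y\Hp\ \text{ and }\ yT\not\subset x^{-1}\Hm .
\end{equation}
Elements $z_0,z_1\in\cP$ form a \emph{separated pair} if $z_0\Hp\cap z_1\Hp=\emptyset$ and $z_0^{-1}\Hm\cap z_1^{-1}\Hm=\emptyset$. In that case $\lambda z_0\lambda,\lambda z_1\lambda$ is also a separated pair, for every $\lambda\in\cP$.

\begin{lemma}\label{lem:pair}
Let $\Lambda\subset\Gamma$ be a semigroup containing two non-commuting elements. Then $T$ can be chosen so that $\Lambda$ contains a separated pair. For this $T$ and any $\lambda\in\cP$, there is a finite set $F$ such that each $g\in\Gamma$ has $agb\in\lambda\cP\lambda$ for some $a,b\in F$.
\end{lemma}

\begin{proof}
Let $g,g'\in\Lambda$ fail to commute. Finitely many simple geodesics of the allowed kind cut $S_0$ into discs, so we can choose $T$ crossing the axis of $g$. Name its sides so that $g\in\cP$. The half-planes $g^m\Hp$ and $g^{-m}\Hm$ shrink to the fixed points $g^+$ and $g^-$, and discreteness gives $g'g^\pm\notin\{g^+,g^-\}$. So for large $m$ the element $z_1=g^mg'g^m$ is positive, $g^+$ is not a limit point of $z_1\Hp$, and $g^-$ is not a limit point of $z_1^{-1}\Hm$. Take $z_0$ to be a high power of $g$.

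For the second claim, let $y,y'$ range over the four products $z_iz_j$. The half-planes $y'\Hp$ are pairwise disjoint, as are the half-planes $y^{-1}\Hm$. Apply \eqref{eq:positive} to $y\cdot gy'$. Each of its two conditions fails for at most four of the sixteen pairs $(y,y')$. So some $ygy'$ is positive, and we take $a=\lambda y$ and $b=y'\lambda$.
\end{proof}

\subsection{Counting and random walks}

A sequence of events indexed by $k$ holds \emph{with overwhelming probability} if it fails with probability $O(k^{-A})$ for every $A$. For independent identically distributed real variables and $p\ge2$, the Marcinkiewicz--Zygmund inequality gives
\begin{equation}\label{eq:MZ}
\bE\Big|\sum_{i=1}^k(X_i-\bE X_i)\Big|^p\le C_p\,k^{p/2}\,\bE|X_1|^p .
\end{equation}
So such a sum is within $k^{2/3}$ of its mean with overwhelming probability, as long as each moment of $X_1$ is bounded by a power of $\log k$. We also use the following results.

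\begin{itemize}
\item (Kaimanovich--Vershik \cite{KV}.) If $H(\rho)<\infty$ and the $\xi_i$ are independent with law $\rho$, then $-\frac1k\log\rho^{*k}(\xi_1\cdots\xi_k)\to h(\rho)$ almost surely. In particular, if sets of size $e^{(a+o(1))k}$ have $\rho^{*k}$-measure at least $1/2$, then $h(\rho)\le a$. Non-elementary measures have nontrivial Poisson boundary, and hence positive entropy.
\item (Maher--Tiozzo \cite[Theorem 1.2]{MT}.) Let a finitely supported walk act on a separable Gromov hyperbolic space, and suppose the semigroup generated by its support contains two loxodromics with disjoint fixed points. Then $\bP_w[d(x,w_nx)\le cn]=O(e^{-cn})$ for some $c>0$.
\item (Aoun--Sert \cite[Theorem 1.1]{AS}.) For products of independent identically distributed invertible matrices with finite second moment, the spectral radius almost surely has the same exponential growth rate as the norm. For our walks this says that $\|w_n\|-\ell(w_n)=o(n)$ almost surely.
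\item (Coornaert \cite{Coornaert}.) The ratio $\#B_n/e^{vn}$ is bounded above and away from $0$.
\end{itemize}

\section{Lower bounds}\label{sec:lower}

\begin{proposition}\label{prop:count}
For fixed $C,\kappa>0$, at most $\exp\big((\kappa|\chi(S)|+o(1))n\big)$ conjugacy classes $\gamma$ satisfy $\ell(\gamma)\le Cn$ and $\deg(\gamma)\le\kappa n/\log n$.
\end{proposition}

\begin{proof}
Put $d=\lfloor\kappa n/\log n\rfloor$. The number of subgroups of index $j$ is at most $\#\mathrm{Hom}(\Gamma,\mathrm{Sym}_j)/(j-1)!$. If $\Gamma$ is free, there are $(j!)^{|\chi(S)|+1}$ homomorphisms. If $S$ is closed, the Frobenius formula \cite[Chapter 14]{LS} multiplies this number by $\sum_\psi\psi(1)^{\chi(S)}\le2^j$, where $\psi$ runs over the irreducible characters of $\mathrm{Sym}_j$. So the number of covers of degree at most $d$ is at most
\[
d^22^d(d!)^{|\chi(S)|}=\exp\big((\kappa|\chi(S)|+o(1))n\big).
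\]

Fix one such cover. Triangulate a compact neighborhood of $S_0$ by small geodesic triangles whose vertices lie on no closed geodesic, and lift to the cover, obtaining $O(d)$ triangles. A simple geodesic elevation of $\gamma$ may be much longer than $\gamma$, so we keep only a subarc that begins on an edge and runs once around $\gamma$. This subarc consists of $O(n)$ segments with disjoint interiors, each joining two different sides of a triangle.

Record the number of segments joining each pair of sides of each triangle, and which two segment ends are the start and finish of the subarc. Disjointness fixes the order of the segment ends on each side of each edge. Once the two recorded ends are set aside, the remaining ends must be matched across each edge in order. The record therefore determines the sequence of edges crossed, and so determines $\gamma$. The number of records is at most
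\[
O(n^2)\binom{O(n)+O(d)}{O(d)}=\exp\big(O(d\log(n/d))\big)=e^{o(n)}.\qedhere
\]
\end{proof}

To pass from classes to elements, let $r(g)$ be the distance from $o$ to the axis of $g$, with $r(1)=0$. From $\sinh(\|g\|/2)=\cosh r(g)\sinh(\ell(g)/2)$ we get
\begin{equation}\label{eq:axis}
r(g)=\tfrac12(\|g\|-\ell(g))+O(1)=\|g\|-\tfrac12\|g^2\|+O(1).
\end{equation}

\begin{lemma}\label{lem:conj}
\begin{enumerate}
\item A conjugacy class of length $\ell$ has $O((\ell+1)e^r)$ elements with $r(g)\le r$.
\item There is $C$ such that, for $1\le m\le n/3$, at most $Ce^{v(n-m)}$ elements of $B_n$ have $r(g)>Cm$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a nontrivial $g_0$ in the class and a segment of length $\ell$ on its axis. Each element in question is $xg_0x^{-1}$ for some $x$ with $x^{-1}o$ within $r$ of this segment.

(2) By \eqref{eq:axis}, $r(g)$ is the Gromov product of $go$ and $g^{-1}o$ at $o$, up to bounded error. So for large $C$, the inequality $r(g)>Cm$ forces the Gromov product of $g$ and $g^{-1}$ in the word metric to be at least $m$. Then either $|g|<2m$, or $g=xyx'^{-1}$ with $|x|=|x'|=m$, $|y|\le n-2m$ and $|x^{-1}x'|$ bounded. These cases contribute $O(e^{2vm})$ and $O(e^{vm}e^{v(n-2m)})$ elements.
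\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:walk} and \ref{thm:ball}]
Let $\kappa|\chi(S)|<h(\mu)$, and let $\delta>0$ be small. Choose $C$ so that $\|w_n\|\le Cn$ always. Let $E_n$ be the set of $g$ with $\|g\|\le Cn$, $r(g)\le\delta n$ and $\deg(g)\le\kappa n/\log n$. By Proposition \ref{prop:count} and Lemma \ref{lem:conj}(1),
\[
\#E_n\le\exp\big((\kappa|\chi(S)|+\delta+o(1))n\big).
\]
So the probability that $w_n\in E_n$ and $\mu^{*n}(w_n)\le e^{-(h(\mu)-\delta)n}$ is exponentially small. Almost surely this event occurs only finitely often. But almost surely, for all large $n$, we have $\mu^{*n}(w_n)\le e^{-(h(\mu)-\delta)n}$ by \cite{KV}, and $r(w_n)\le\delta n$ by \cite{AS} and \eqref{eq:axis}. Hence $\deg(\gamma_n)>\kappa n/\log n$ for all large $n$.

Now let $\kappa|\chi(S)|<v$. The same bound on $\#E_n$, with Lemma \ref{lem:conj}(2), shows that an exponentially small proportion of $B_n$ has $\deg\le\kappa n/\log n$.

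Finally, taking $m$ to be a large constant in Lemma \ref{lem:conj} shows that
\begin{equation}\label{eq:classes}
\#C_n\ge c\cdot\#B_n/n
\end{equation}
for some $c>0$. So the exceptional proportion of $C_n$ is exponentially small as well.
\end{proof}

\section{Building covers}\label{sec:covers}

\subsection{Pieces}

A \emph{piece} is a complete hyperbolic surface $P$ of finite type, possibly disconnected, with a local isometry to $S$, whose boundary consists of finitely many bi-infinite geodesics called \emph{ports}. Each port is identified isometrically with $T$, in such a way that $P\to S$ restricts to the projection of $T$. Thus each port has a basepoint, corresponding to $o$. A port is an \emph{entrance} if $P$ lies on its $H_+$ side, and an \emph{exit} otherwise.

Consider a path from an entrance to an exit, with endpoints corresponding to $p,q\in T$. Lift its image in $S$ to $\bH$, starting at $p$. The lift ends at $gq$ for a unique $g\in\Gamma$, called the \emph{holonomy} of the path.

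The ideal boundary of $P$ consists of circles, one for each funnel, and of arcs joining ends of ports. Give a circle length $0$ if its funnel is peripheral, and otherwise give it the length of the corresponding closed geodesic. Give an arc the length of the shortest path between the basepoints of its ports that is homotopic to it, where endpoints may slide along ports. The \emph{perimeter} $\per(P)$ is the sum of these lengths.

Gluing an exit to an entrance by their identifications with $T$ produces a piece. It is complete because lines are $r_0$-separated. Holonomies multiply under concatenation. Perimeter is subadditive under gluing, and a $D$-fold cover of $P$ has perimeter at most $D\per(P)$. A piece with no ports is a cover of $S$, and its perimeter is the one in Lemma \ref{lem:complete}.

The half-planes $\overline H_\pm$ are pieces of perimeter $0$. For $x\in\cP$, the \emph{strip} $R_x=\Hp\cap x\Hm$ is a piece with holonomy $x$ and perimeter $2\|x\|$.

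\subsection{Junctions}

A \emph{junction of size $M$} is a connected piece $J$ with one entrance and one exit, together with disjoint arcs $a_1,\dots,a_M$ from the entrance to the exit, such that $J$ deformation retracts onto the union of the ports and the arcs. Thus $\chi(J)=2-M$. We call $e\in\{1,\dots,M\}$ a \emph{color}, and write $G_e$ for the holonomy of $a_e$. The universal cover of $J$ is a convex region of $\bH$ lying between $T$ and $G_eT$, so $G_e\in\cP$. A strip is a junction of size $1$.

\begin{lemma}\label{lem:junction}
For each $\lambda\in\cP$ there are junctions of arbitrarily large size and uniformly bounded perimeter, all of whose holonomies $G_e$ lie in $\lambda\cP\lambda$.
\end{lemma}

\begin{proof}
We first show that every connected piece with one entrance and one exit is a junction. Cut it into a disc along disjoint arcs that avoid the ports. In the disc, join the entrance by disjoint segments to the exit and to each copy of each cutting arc. This gives a spine made of the two ports, one arc from the entrance to the exit, and some arcs with both ends on the entrance. While an arc of the last kind remains, some such arc has an endpoint adjacent, along the entrance, to an arc that reaches the exit. Slide that endpoint along the neighboring arc to the exit. After finitely many slides, all arcs join the two ports.

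Next, choose a finite cover $S_1\to S$ of positive genus and a non-separating simple closed geodesic $b\subset S_1$. Let $A$ be the annular cover corresponding to $b$. There are limit points of $\Gamma$ on each side of the axis of $b$, and every neighborhood of a limit point contains translates of both $\Hp$ and $\Hm$. So there are half-planes $x\Hm$ and $y\Hp$ that embed disjointly in one component of $A\setminus b$. Removing their interiors gives a piece with one entrance and one exit.

Cut this piece along $b$, and insert a chain of $m$ copies of $S_1$ cut along $b$. The Euler characteristic becomes $m\chi(S_1)$. All the new funnels are peripheral, so the perimeter is bounded independently of $m$. The result is a junction by the first paragraph. Finally, glue a strip $R_\lambda$ to each port and extend the arcs across the strips.
\end{proof}

\subsection{Grids}

Fix a junction $J$ of size $M$, a separated pair $z_0,z_1$, and an integer $t\ge1$. Put $Q=M2^t$ and $\zeta=\max(\|z_0\|,\|z_1\|)$. A \emph{pattern} is a tuple $\tau=(f_1,\dots,f_t;u;f_1',\dots,f_t')$ of elements of $\cP\cup\{1\}$. For $\alpha,\beta\in\{0,1\}^t$ put
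\[
P_\alpha=f_1z_{\alpha_1}\cdots f_tz_{\alpha_t},\qquad F_\beta=z_{\beta_t}f'_t\cdots z_{\beta_1}f'_1,\qquad \tau(\alpha,\beta)=P_\alpha\, u\,F_\beta .
\]
The \emph{cost} of $\tau$ is
\[
c(\tau)=\zeta+\sum_{s=1}^t2^{-s}\big(\|f_s\|+\|f_s'\|\big)+2^{-t}\|u\| .
\]

Consider a product
\begin{equation}\label{eq:word}
w=G_{e_1}x_1G_{e_2}x_2\cdots G_{e_N}x_N,\qquad x_i\in\cP,
\end{equation}
with indices taken modulo $N$. A \emph{grid} with pattern $\tau$ is a set of $Q^2$ indices $i$, with expressions $x_i=\tau(\alpha_i,\beta_i)$, such that the quadruple $(e_i,\alpha_i,\beta_i,e_{i+1})$ takes each possible value exactly once.

\begin{proposition}\label{prop:build}
Suppose the indices in \eqref{eq:word} are partitioned into grids and an exceptional set $\cE$. For $i\notin\cE$ let $\tau_i$ be the pattern of its grid, and put $D=N/M+4N/Q+\#\cE$. Then
\[
\deg^*(w)\le\frac{MD}{|\chi(S)|}+c_S\Big(D\per(J)+\frac{16}{M}\sum_{i\notin\cE}c(\tau_i)+2\sum_{i\in\cE}\|x_i\|\Big).
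\]
\end{proposition}

\begin{proof}
We represent the $x_i$ by disjoint chords in simply connected pieces, and then join the chords through a cover of $J$. On any entrance of such a piece, the \emph{site} of color $e$ is the point identified with the terminal point of $a_e$. On any exit, it is the point identified with the initial point of $a_e$.

\smallskip
\emph{Step 1: chords.} Consider a grid with pattern $\tau$. Since $z_0,z_1$ are separated, the $2^t$ half-planes $P_\alpha^{-1}\Hm$ are disjoint and lie in $H_-$. Likewise the $2^t$ half-planes $uF_\beta\Hp$ are disjoint and lie in $uH_+\subset H_+$. Removing all their interiors from $\bH$ leaves a convex piece with entrances $P_\alpha^{-1}T$ and exits $uF_\beta T$. A chord from entrance $\alpha$ to exit $\beta$ has holonomy $\tau(\alpha,\beta)$.

There are $Q$ sites on the entrances, indexed by pairs $(e,\alpha)$, and $Q$ sites on the exits, indexed by pairs $(\beta,e')$. The two families occupy disjoint intervals of the boundary circle of the piece. Number each family from $1$ to $Q$ along this circle, in opposite directions. Each port then carries $M$ consecutive numbers. Write $(A,B)$ for the geodesic chord from entrance site $A$ to exit site $B$. The chords $(A,B)$ and $(A',B')$ are disjoint if $A<A'$ and $B<B'$.

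Assign to the index $i$ the chord from $(e_i,\alpha_i)$ to $(\beta_i,e_{i+1})$. Each pair $(A,B)$ is used exactly once. Divide the chords into $2Q-1$ \emph{diagonals} according to the value of $A-B$. The chords of one diagonal are disjoint. Give each diagonal its own copy of $\bH$, from which we remove only the half-planes behind the ports that it uses.

A diagonal with $m$ chords uses at most $m/M+2$ entrances and at most $m/M+2$ exits. So the grid uses at most $Q^2/M+4Q$ ports of each kind. For $i\in\cE$, take a copy of $R_{x_i}$ with one chord, from the entrance site of color $e_i$ to the exit site of color $e_{i+1}$. In total there are at most $D$ entrances and at most $D$ exits. Add half-plane pieces until the two numbers agree, and call the common number $D'\le D$.

\smallskip
\emph{Step 2: perimeters.} The elements $y=z_{\alpha_t}^{-1}f_t^{-1}\cdots z_{\alpha_s}^{-1}f_s^{-1}$, together with $1$, form a rooted binary tree, and the half-planes $y\Hm$ are nested according to this tree. Place each vertex at $yo$. At level $s$ there are $2^{t-s+1}$ edges, each of length at most $\zeta+\|f_s\|$. The exits give a similar tree rooted at $uo$. Join the two roots by an edge of length $\|u\|$.

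The leaves of the resulting tree are the basepoints of the ports. The leaves on either side of an edge form an interval in the cyclic order, because those on one side are exactly the leaves in a half-plane. So a tour through any set of leaves in cyclic order uses each edge at most twice. The piece of a diagonal therefore has perimeter at most
\[
2\|u\|+2\sum_{s=1}^t2^{t-s+1}\big(2\zeta+\|f_s\|+\|f_s'\|\big)\le 8\cdot2^t c(\tau).
\]
The pieces of one grid have total perimeter at most $16\,Q\,2^tc(\tau)$, which is $16c(\tau)/M$ per index.

\smallskip
\emph{Step 3: gluing.} Fix a color $e$. For each $i$ with $e_i=e$, pair the exit where chord $i-1$ ends with the entrance where chord $i$ begins. Each site is an endpoint of at most one chord, so this is a partial bijection from the $D'$ exits to the $D'$ entrances. Extend it to a bijection $\pi_e$.

The junction $J$ is homotopy equivalent to a graph with two vertices joined by $M$ edges. So the bijections $\pi_e$ define a $D'$-fold cover $\hat J\to J$. Its entrances are indexed by our exits, its exits are indexed by our entrances, and the lift of $a_e$ that starts at the port indexed by $p$ ends at the port indexed by $\pi_e(p)$. Glue corresponding ports. No ports remain, so the result is a cover of $S$.

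The chords are disjoint, and so are the lifts of the arcs $a_e$. The chords and the appropriate lifts of the $a_{e_i}$ thus join up into a simple closed curve, whose holonomy is $w$. Let $X$ be the component containing this curve. If $X$ contains $D''$ sheets of $\hat J$, then it is obtained from those sheets and some discs by gluing along $2D''$ lines. Hence
\[
0\ge\chi(X)\ge D''(2-M)-2D''\ge-MD .
\]
By Step 2, $\per(X)$ is at most the quantity in parentheses in the statement. Apply Lemma \ref{lem:complete}.
\end{proof}

\section{Products of positive elements}\label{sec:products}

\begin{proposition}\label{prop:product}
Let $\xi_1,\xi_2,\dots$ be independent with law $\rho$, where $\rho$ is supported on $\cP$. Suppose that $\|\xi_1\|$ has moments of all orders and that $\supp\rho$ contains a separated pair.
\begin{enumerate}
\item There is $K$ such that
\[
\deg^*(g\,\xi_1\cdots\xi_k)\le K\,\frac{k}{\log k}
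\]
with overwhelming probability, uniformly over fixed $g\in\Gamma$ with $\|g\|\le\sqrt k$.
\item If $\supp\rho\supset\lambda\cP\lambda$ for some $\lambda\in\cP$, then $K$ may be any number greater than $h(\rho)/|\chi(S)|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a separated pair $z_0,z_1\in\supp\rho$ and numbers $h(\rho)<h_1<h_2$. Fix also a junction $J$ of size $M$ whose holonomies lie in $\supp\rho$. For (1) we use a strip, and for (2) we use Lemma \ref{lem:junction}. Implied constants may depend on $J$.

\smallskip
\emph{Step 1: typical products.} Choose $K_0$ with $H(\rho^{*K_0})<K_0h_1$, and let $L$ be the largest multiple of $K_0$ not exceeding $(\log k)/h_2$. The set
\[
\cU=\{x:\rho^{*L}(x)\ge e^{-h_1L}\}
\]
has at most $k^{h_1/h_2}$ elements. For $x$ with law $\rho^{*K_0}$, the variable $I(x)=-\log\rho^{*K_0}(x)$ satisfies
\[
\bP\big[I(x)>2\|x\|+s\big]\le e^{-s}\sum_{x}e^{-2\|x\|},
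\]
so it has all moments. A product of $L/K_0$ blocks lies in $\cU$ whenever the sum of $I$ over the blocks is at most $h_1L$. By \eqref{eq:MZ}, $\rho^{*L}(\cU)=1-O((\log k)^{-A})$ for every $A$.

\smallskip
\emph{Step 2: the decomposition.} Let $\theta=\min(\rho(z_0),\rho(z_1))$ and $\theta'=\frac12\min_e\rho(G_e)$. We can generate each $\xi_i$ by first labelling the index $i$ as \emph{small} with probability $\theta$, \emph{large} with probability $\theta'$, and \emph{plain} otherwise. A small index receives a uniform bit $a$, and $\xi_i=z_a$. A large index receives a uniform color $e$, and $\xi_i=G_e$. A plain index uses the remaining part of $\rho$. Note that $\theta$ does not depend on $J$.

Put $W=\lfloor\sqrt{\log k}\rfloor$ and $t=\lceil3\log_2\log k\rceil$. Set aside the first and last $\lceil\sqrt k\rceil$ indices. Among the rest, place as many consecutive intervals
\[
Z_1,U_1,Z_2,\dots,U_{N_0-1},Z_{N_0}
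\]
as possible, with $\#Z_j=3W$ and $\#U_j=L$. Then $N_0=(h_2+o(1))k/\log k$.

Call $Z_j$ \emph{complete} if its middle third contains a large index and each outer third contains at least $t$ small ones. In each complete $Z_j$, \emph{select} the first large index of the middle third, and the $t$ small indices nearest to it on each side. The selection depends only on the labels. Let $\cF$ be the $\sigma$-algebra generated by the labels and the unselected $\xi_i$. Given $\cF$, the selected bits and colors are independent and uniform.

Cut the cyclic word $g\xi_1\cdots\xi_k$ at the selected large indices. This puts a conjugate of it in the form \eqref{eq:word} with $N\le N_0$. Every factor $x_i$ is positive, except possibly the one containing $g$.

To treat that factor, let $X$ and $Y$ be the products of the first and last $m=\lceil\sqrt k\rceil$ of the $\xi_i$. A fixed line lies in $X\Hp$ with probability at most $(1-\theta)^m$. Indeed, the half-planes $\xi_1\cdots\xi_i\Hp$ are nested, and at each step one of the values $z_0,z_1$ excludes the line. The same bound holds for $Y^{-1}\Hm$. By independence and \eqref{eq:positive}, $YgX$ is positive with overwhelming probability, and hence so is the factor containing $g$.

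\smallskip
\emph{Step 3: grids.} Call $j<N_0$ \emph{regular} if
\begin{itemize}
\item $Z_j$ and $Z_{j+1}$ are complete, and in each of them the unselected $\xi_i$ have total norm at most $(\log k)^{2/3}$;
\item the $\xi_i$ with $i\in U_j$ have total norm at most $(\log k)^2$, and their product lies in $\cU$.
\end{itemize}
This condition is $\cF$-measurable. By Step 1, Chernoff's bound for the labels, and Markov's inequality for high moments of the norms, it fails with probability $O((\log k)^{-A})$ for every $A$.

For regular $j$, the factor running from $Z_j$ to $Z_{j+1}$ is $\tau(\alpha,\beta)$ for an $\cF$-measurable pattern $\tau$. Here $\alpha$ lists the selected bits after the large index of $Z_j$, and $\beta$ lists those before the large index of $Z_{j+1}$. The entries of $\tau$ are the products of the $\xi_i$ between successive selected indices.

Such a pattern is determined by an element of $\cU$ and by $2t+2$ elements of total norm at most $2(\log k)^{2/3}$. The number of tuples of the latter kind is at most
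\[
e^{4(\log k)^{2/3}}\Big(\sum_xe^{-2\|x\|}\Big)^{2t+2}=k^{o(1)} .
\]
So for some $\delta>0$ and all large $k$, there are at most $k^{1-2\delta}$ possible patterns.

Sort the regular $j$ into classes by pattern and by the parity of $j$. Different members of a class involve disjoint sets of selected indices. Given $\cF$, their quadruples $(e_i,\alpha_i,\beta_i,e_{i+1})$ are therefore independent and uniform on a set of size $Q^2=(\log k)^{O(1)}$.

Put $\eta=(\log k)^{-3}$. By Chernoff's bound, with overwhelming probability every class with $m\ge k^\delta$ members contains each quadruple at least $(1-\eta)m/Q^2$ times. All but $\eta m$ of its members can then be arranged in grids. The smaller classes have at most $2k^{1-\delta}$ members in total. Let $\cE$ index the factors that are not in grids. It includes $O(\eta N_0)$ regular factors, each of norm $O((\log k)^2)$.

\smallskip
\emph{Step 4: the exceptional factors.} Let $Y_j$ be $1$ plus the total norm of the $\xi_i$ with $i\in Z_j\cup U_j\cup Z_{j+1}$. Each $L^p$ norm of $Y_j$ is $O(\log k)$. By the Cauchy--Schwarz inequality, $\bE[Y_j;\ j\text{ not regular}]=o(1)$. Applying \eqref{eq:MZ} to even and odd $j$ separately, we find that the sum of $Y_j$ over non-regular $j$ is $o(N_0)$ with overwhelming probability. In particular, some $Z_j$ is complete, as Step 2 implicitly required.

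The factors that are not regular are built from these intervals, from $g$, and from $O(\sqrt k)$ indices at the two ends of the word. All but one of them contain an interval $U_j$ with $j$ not regular. Together with Step 3 this gives, with overwhelming probability,
\begin{equation}\label{eq:exc}
\#\cE+\sum_{i\in\cE}\|x_i\|=o(N_0).
\end{equation}

\smallskip
\emph{Step 5: the cost.} For a regular factor we have $2^{-t}\|u\|=o(1)$. For a complete $Z_j$, let $c_j=\sum_s2^{-s}(\|f_s\|+\|f_s'\|)$, where $f_s$ and $f'_s$ are the products in the $s$-th gaps between selected indices after and before its large index. Put $c_j=0$ if $Z_j$ is not complete. The $c_j$ are independent and identically distributed, and each of their $L^p$ norms is $O(W)$.

Condition on the position of the first large index in the middle third of $Z_j$. The other indices remain independent, and each is either unconditioned or conditioned not to be large. Since $\theta'\le1/2$, each is small with probability at least $\theta$ and has expected norm at most $2\bE\|\xi_1\|$. Scan away from the large index. The expected number of steps from one small index to the next is at most $1/\theta$. So by Wald's argument each gap has expected total norm at most $2\bE\|\xi_1\|/\theta$, and $\bE c_j\le4\bE\|\xi_1\|/\theta$. By \eqref{eq:MZ}, with overwhelming probability
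\begin{equation}\label{eq:cost}
\sum_{i\notin\cE}c(\tau_i)\le C_0N_0,\qquad C_0=\zeta+\frac{4\bE\|\xi_1\|}{\theta}+1 .
\end{equation}
The constant $C_0$ does not depend on $J$.

\smallskip
Now apply Proposition \ref{prop:build}. By \eqref{eq:exc} we have $D\le(1+o(1))N_0/M$, so \eqref{eq:exc} and \eqref{eq:cost} give
\[
\deg^*(g\xi_1\cdots\xi_k)\le\Big(\frac1{|\chi(S)|}+\frac{c_S(\per(J)+16C_0)}{M}+o(1)\Big)\frac{h_2\,k}{\log k}.
\]
This proves (1). For (2), take $h_2$ close to $h(\rho)$, and use Lemma \ref{lem:junction} to make $M$ large while $\per(J)$ stays bounded.
\end{proof}

\section{Random walks}\label{sec:walks}

In this section we finish the proof of Theorem \ref{thm:walk}. Let $\mu$ be non-elementary, and let $\Lambda$ be the semigroup generated by its support. By Lemma \ref{lem:pair}, choose $T$ so that $\Lambda$ contains a separated pair $z_0,z_1$. These act on $\cT$ as loxodromics with disjoint fixed points.

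Extend the walk to all $s\in\mathbb Z$, with $w_0=1$ and $w_s=w_{s-1}g_s$, and put $T_s=w_sT$. Independently \emph{mark} each time with probability $1/2$. A marked time $m$ is a \emph{cut time} if
\[
T_s\subset w_mH_-\ \text{ for all marked }s<m,\qquad T_s\subset w_mH_+\ \text{ for all marked }s>m .
\]
Let $p_-$ and $p_+$ be the probabilities of these two conditions. A given time is a cut time with probability $p=p_-p_+/2$.

\begin{lemma}\label{lem:cut}
We have $p>0$. For some $c>0$, the probability that $[1,m]$ contains no cut time is $O(e^{-c\sqrt m})$.
\end{lemma}

\begin{proof}
Let $R$ bound the distance in $\cT$ between $T_s$ and $T_{s+1}$. Let $E(m,r)$ be the event that $d_\cT(T_m,T_s)>R$ whenever $|s-m|\ge r$. By \cite{MT}, it fails with probability $O(e^{-cr})$. On this event, all $T_s$ with $s\ge m+r$ lie on one side of $T_m$, and the same is true of all $T_s$ with $s\le m-r$.

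In the same way, the $T_s$ almost surely lie on one side of any given line for all large $s$. So one of the disjoint half-planes $z_i^{-1}\Hm$ contains only finitely many $T_s$ with $s\ge0$, and then $z_i^{-j}\Hm$ contains none for large $j$. Hence, for some fixed $i$ and $j$, there is positive probability that $T_s\subset z_i^{-j}H_+$ for all $s\ge0$. Precede the path by steps with product $z_i^j\in\Lambda$, leaving the intermediate times unmarked. This shows that $p_+>0$. Symmetrically $p_->0$.

Call $m$ a \emph{local cut time} if it is marked, the two conditions hold for all marked $s\in[m-r,m+r]$, and $T_{m\pm r}\subset w_mH_\pm$. On $E(m,r)$, this is almost surely equivalent to being a cut time. So it has probability at least $p/2$ for large $r$, and it depends only on the steps and marks in $[m-r,m+r]$. Take $r=\lfloor\sqrt m\rfloor$, and place on the order of $\sqrt m$ disjoint windows of radius $r$ in $[1,m]$. Except with probability $O(e^{-c\sqrt m})$, some center is a local cut time and $E(\cdot,r)$ holds at every center.
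\end{proof}

An \emph{excursion} is a finite sequence of steps and marks, leading from a marked time $0$ to a marked time $m>0$, in which $0$ and $m$ are the only cut times when only times in $[0,m]$ are considered. Its product $w_m$ is positive. For an excursion $\beta$, let $\omega(\beta)$ be the probability of seeing its steps and marks at times $1,\dots,m$.

Positivity makes the half-planes at successive cut times nested. It follows that $0$ is a cut time, followed by the segments $\beta_1,\dots,\beta_k$ between successive cut times, exactly when the following hold: $0$ is marked, the past condition holds at $0$, the path continues with the excursions $\beta_1,\dots,\beta_k$, and the future condition holds at the end of $\beta_k$. This has probability $p\prod_i\omega(\beta_i)$.

So $\omega$ is a probability measure and, given that $0$ is a cut time, the successive excursions are independent with law $\omega$. By Lemma \ref{lem:cut}, the duration of an excursion has all moments. Let $\Delta$ be its mean, and let $\rho$ be the law of the product of an excursion. Any path with positive product and no intermediate marks is an excursion, so
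\[
\supp\rho=\Lambda\cap\cP .
\]
Thus Proposition \ref{prop:product}(1) applies to $\rho$, and part (2) applies when $\mu$ is admissible.

We next claim that
\begin{equation}\label{eq:entropy}
h(\rho)\le\Delta\, h(\mu).
\end{equation}
Almost sure statements persist when we condition on $0$ being a cut time. So the $k$-th cut time $m$ is $(\Delta+o(1))k$, and $\mu^{*m}(w_m)\ge e^{-(h(\mu)+o(1))m}$. With probability tending to $1$, the product of $k$ excursions therefore lies in a fixed set of size $e^{(\Delta h(\mu)+o(1))k}$. This proves \eqref{eq:entropy}.

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:walk}]
Let $K$ be given by Proposition \ref{prop:product}, and let $K'>K/\Delta$. With overwhelming probability there are cut times $s\in[0,n^{1/3}]$ and $s'\in[n-n^{1/3},n]$.

Fix $s$ and $s'$, and condition on the steps outside $(s,s']$. These determine $g=w_{s'}^{-1}w_nw_s$, which has norm $O(n^{1/3})$. The path on $(s,s']$ is a given concatenation of excursions $\beta_1,\dots,\beta_k$ with probability $\prod\omega(\beta_i)$. In that case $w_n$ is conjugate to $g\xi_1\cdots\xi_k$, where $\xi_i$ is the product of $\beta_i$. Up to an error $O(n^{-A})$, the probability that $\deg^*(\gamma_n)>K'n/\log n$ is therefore at most
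\[
\sum_{s,s'}\ \sum_{k\le n}\ \max_{\|g\|=O(n^{1/3})}\bP\Big[\text{total duration}=s'-s,\ \ \deg^*(g\xi_1\cdots\xi_k)>\frac{K'n}{\log n}\Big],
\]
where now the $k$ excursions are independent with law $\omega$.

If $|k-n/\Delta|>n^{3/4}$, the term is $O(n^{-A})$ for every $A$ by \eqref{eq:MZ}. For the other $k$, it is $O(n^{-A})$ by Proposition \ref{prop:product}. There are polynomially many terms, so the Borel--Cantelli lemma gives $\deg^*(\gamma_n)\le K'n/\log n$ for all large $n$, almost surely. If $\mu$ is admissible, then by \eqref{eq:entropy} we may take any $K'>h(\mu)/|\chi(S)|$.
\end{proof}

\section{Generic curves}\label{sec:balls}

It remains to prove the upper bound in Theorem \ref{thm:ball}. Choose $T$ by Lemma \ref{lem:pair} with $\Lambda=\Gamma$. We will compare the uniform measure on $B_n$ with a random walk whose support contains some $\lambda\cP\lambda$. The first step is to make word length additive on such a set.

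\begin{lemma}\label{lem:additive}
There are $\lambda\in\cP$ and a semigroup homomorphism $\varphi:\lambda\cP\lambda\to(\mathbb R,+)$ such that $\varphi(x)-|x|$ is bounded.
\end{lemma}

\begin{proof}
Fix $\lambda_0\in\cP$ and put $\cP_j=\lambda_0^j\cP\lambda_0^j$. For $x,y\in\cP_1$ we have $x^{-1}o\in\lambda_0^{-1}\Hm$ and $yo\in\lambda_0\Hp$. These two half-planes have no common point, even at infinity. So the Gromov product of $x^{-1}$ and $y$ at $1$ is uniformly bounded, in $\bH$ and hence in the word metric $d_\cA$.

By hyperbolicity there is $R$ such that, when $|x|$ and $|y|$ are large enough, every word geodesic from $x^{-1}B_R$ to $yB_R$ meets $B_R$. Fix $j$ so that all elements of $\cP_j$ are this long. For $x\in\cP_j$, define the matrix $A(x)=(d_\cA(a,xb))_{a,b\in B_R}$. Then
\[
A(xy)_{ac}=\min_{b\in B_R}\big(A(x)_{ab}+A(y)_{bc}\big).
\]
The entries of $A(x)$ are integers within $2R$ of $|x|=A(x)_{11}$. Let $[x]$ be the class of $A(x)$ modulo adding a constant to all entries. Then $x\mapsto[x]$ is a homomorphism onto a finite semigroup $\Phi$, and $|xy|-|x|-|y|=\kappa([x],[y])$ for some function $\kappa$ on $\Phi\times\Phi$.

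A finite semigroup has an idempotent $\varepsilon$ for which $\varepsilon\Phi\varepsilon$ is a group: any idempotent in the minimal ideal will do. Choose $\lambda_1\in\cP_j$ with $[\lambda_1]=\varepsilon$, and put $\lambda=\lambda_1^2$. Then $\lambda\cP\lambda$ maps into $\Phi_0=\varepsilon\Phi\varepsilon$. Associativity gives
\[
\kappa(a,b)+\kappa(ab,c)=\kappa(b,c)+\kappa(a,bc).
\]
Let $\psi(a)$ be the average of $\kappa(a,c)$ over $c\in\Phi_0$. Averaging the identity over $c$ gives $\kappa(a,b)=\psi(a)+\psi(b)-\psi(ab)$ on $\Phi_0$. So $\varphi(x)=|x|+\psi([x])$ is additive.
\end{proof}

Let $\sigma$ be the oriented edge path in $\cT$ whose first edge is $\lambda^{-1}T$ and whose last edge is $\lambda T$. It crosses $T$ from $H_-$ to $H_+$. No nontrivial element fixes two lines, so $\sigma$ has trivial stabilizer. Let $\cQ$ be the set of $x\ne1$ for which some geodesic edge path begins with $\sigma$ and ends with $x\sigma$. Then $\cQ$ is a subsemigroup of $\cP$.

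The factorizations of $x$ in $\cQ$ correspond to choices of intermediate translates of $\sigma$ occurring as oriented subpaths of this geodesic. Choosing all of them shows that $x$ is uniquely a product of irreducible elements. Moreover, $\lambda\cP\lambda$ consists of those $x\in\cQ$ for which $\sigma$ and $x\sigma$ share no edge. So it is a two-sided ideal of $\cQ$.

We extend $\varphi$ to $\cQ$ by setting $\varphi(x)=\varphi(yx)-\varphi(y)$ for any $y\in\lambda\cP\lambda$. Expanding $\varphi(yxy')$ in two ways shows that this equals $\varphi(xy')-\varphi(y')$, so it is independent of $y$. The extension is therefore additive, and it remains within bounded distance of word length. Consequently $\varphi(x)=\lim|x^m|/m$, which is bounded away from $0$ on $\cQ$.

\begin{lemma}\label{lem:measure}
The weights $\rho_0(x)=e^{-v\varphi(x)}$ define a probability measure on the irreducible elements of $\cQ$. Under this measure, $|x|$ has an exponential tail.
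\end{lemma}

\begin{proof}
Let $m(s)$ be the sum of $e^{-s\varphi(x)}$ over the irreducibles. Unique factorization gives
\[
\sum_{x\in\cQ}e^{-s\varphi(x)}=\sum_{j\ge1}m(s)^j .
\]
The left side converges for $s>v$, so $m(v)\le1$ by monotone convergence. It diverges at $s=v$, because $\sum_\Gamma e^{-v|g|}$ does and Lemma \ref{lem:pair} moves each $g$ into $\cQ$ by bounded factors. Hence $m(v)=1$.

For $x\in\Gamma$, let $\nu(x)$ be the number of translates of $\sigma$ that are oriented subpaths of the geodesic in $\cT$ from $T$ to $xT$. Moving an end of a geodesic a bounded distance changes this number by a bounded amount. In particular, for $x\in\cQ$ it is within a constant of the number of irreducible factors of $x$.

Suppose that $x=x_1x_2$ and $|x|=|x_1|+|x_2|$. By the Morse lemma, $x_1o$ is within bounded distance of the segment $[o,xo]$, so only boundedly many lines separate them. Thus $x_1T$ is within bounded distance in $\cT$ of the geodesic from $T$ to $xT$. This gives $\nu(x_1),\nu(x_2)\le\nu(x)+O(1)$. It follows that there is $C_1$ such that every subword $y$ of a geodesic word for an irreducible element has $\nu(y)\le C_1$.

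Put $a_m=e^{-vm}\#\{y:|y|=m,\ \nu(y)\le C_1\}$. By Lemma \ref{lem:pair}, each such $y$ can be moved by bounded factors to a product of boundedly many irreducibles. Since $m(v)=1$, this shows that $\sum_m a_m<\infty$. Choose $m_0$ with $a_{m_0}\le1/2$. Cutting geodesic words into subwords of length $m_0$ shows that at most $O(2^{-n/m_0}e^{vn})$ irreducibles have length $n$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:ball}]
Put $\rho=\sum_{j\ge1}2^{-j}\rho_0^{*j}$. This measure has all moments, and its support is $\cQ\supset\lambda\cP\lambda$. So Proposition \ref{prop:product}(2) applies. An integer $j$ has $2^{j-1}$ ordered partitions into positive parts, so unique factorization gives
\begin{equation}\label{eq:green}
\sum_{k\ge1}\rho^{*k}(x)=\tfrac12e^{-v\varphi(x)}\qquad(x\in\cQ).
\end{equation}
Let $\Delta$ be the mean of $\varphi$ under $\rho$. With probability tending to $1$, a product of $k$ steps lies in a ball of radius $(\Delta+o(1))k$. Hence $h(\rho)\le v\Delta$.

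Let $K'>v/|\chi(S)|$, and call $g$ \emph{bad} if $\deg^*(g)>K'n/\log n$. We may ignore the elements with $|g|\le n/2$, which form an exponentially small proportion of $B_n$. By Lemma \ref{lem:pair}, any other $g\in B_n$ is $a^{-1}xb^{-1}$ with $a,b\in F$ and $x\in\cQ$. For large $n$ we have $n/3\le\varphi(x)\le n+C$, where $C$ is a constant. For such $x$, Coornaert's estimate gives $1/\#B_n=O(e^{-v\varphi(x)})$. By \eqref{eq:green}, the proportion of these $g$ that are bad is at most a constant times
\[
\sum_{a,b\in F}\ \sum_{k\ge1}\ \bP\big[\,n/3\le\varphi(\xi_1\cdots\xi_k)\le n+C,\ \ b^{-1}a^{-1}\xi_1\cdots\xi_k\text{ is bad}\,\big],
\]
where the $\xi_i$ are independent with law $\rho$.

Only $O(n)$ terms are nonzero, since $\varphi$ is bounded away from $0$. If $k<n/(4\Delta)$ or $k>n/\Delta+n^{3/4}$, the term is $O(n^{-A})$ for every $A$, by \eqref{eq:MZ} and the additivity of $\varphi$. For the remaining $k$, apply Proposition \ref{prop:product}(2) with
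\[
h(\rho)/|\chi(S)|<K<K'\Delta
\]
to get the same bound. So the proportion of bad elements in $B_n$ is $O(n^{-A})$ for every $A$.

Every bad class in $C_n$ has a bad representative in $B_n$. By \eqref{eq:classes}, the same estimate therefore holds for $C_n$.
\end{proof}

\end{document}
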